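\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sm}{\mathcal S}
\newcommand{\BB}{\mathcal B}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\trs}{\mathbf w}
\newcommand{\ors}{\mathbf r}
\newcommand{\GG}{\Gamma\backslash G}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Arithmetic variance by counting lattices]
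{The variance of arithmetic measures on the modular surface by counting lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Rudnick and Sarnak showed that the variance of closed geodesics on the
modular surface, grouped by discriminant, is the classical variance of the
geodesic flow multiplied by a central $L$-value. We give a short proof by
Poisson summation. It uses no forms of half-integral weight, no inner product
formula and no Rankin--Selberg theory, and it treats all cusp forms at once.
It also corrects the constant for holomorphic forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical variance}
Let $G=\PSL_2(\R)$ and $\Gamma=\PSL_2(\Z)$. The unit tangent bundle of the
modular surface is $\GG$, and the geodesic flow is right multiplication by the
group $A$ of matrices $a_t=\diag(e^{t/2},e^{-t/2})$. We use the Haar measure
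$$dg=\frac{dx\,dy}{y^2}\,\frac{d\theta}{2\pi}\;,$$
where $x+iy$ is the base point and $\theta$ the direction, so that the inner
product of $L^2(\GG)$ extends Petersson's. Write $\rho(g)F(x)=F(xg)$. The
{\em classical variance} of smooth observables of mean zero is
$$V(F_1,F_2)=\int_{-\infty}^\infty\langle F_1,\rho(a_t)F_2\rangle\,dt\;.$$
On a compact surface, the analogous form describes the fluctuations of
individual closed geodesics ordered by length \cite{Lalley}.

Put $\delta=\diag(1,-1)$. Time reversal and orientation reversal are the
commuting involutions
$$\trs F(g)=F\bigl(g\smat{0}{-1}{1}{0}\bigr),\qquad
\ors F(g)=F(\delta g\delta)\;,$$
and we set
$$F^{sym}=\tfrac14(1+\trs)(1+\ors)F,\qquad
V^{sym}(F_1,F_2)=V(F_1^{sym},F_2^{sym})\;.$$

\subsection{The arithmetic measures}
An integral binary quadratic form $q$ of non-square discriminant $d>0$
determines a closed orbit $C_q$ of the geodesic flow (see \S~\ref{sec:forms}).
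The arithmetic measure of discriminant $d$ is
\begin{equation}\label{def mu}
\mu_d(F)=\sum_{q}\int_{C_q}F\,dt\;,
\end{equation}
where $q$ runs over the $\Gamma$-classes of forms of discriminant $d$,
primitive or not. By Duke's theorem \cite{Duke} these orbits equidistribute as
$d\to\infty$. Our concern is with their fluctuations.

As observables we take the space $\Sm$ of smooth vectors in $L^2_{cusp}(\GG)$,
that is, cuspidal functions all of whose Lie derivatives are square
integrable. There is an orthogonal decomposition
\begin{equation}\label{decomp}
L^2_{cusp}(\GG)=\bigoplus_{j\geq1}U_j
\end{equation}
into joint eigenspaces of the Casimir and Hecke operators. Each $U_j$ is stable
under $G$ and $\ors$. It is generated either by a Hecke--Maass form or by a
holomorphic Hecke eigenform and its complex conjugate. We write $P_j$ for the
projection onto $U_j$, and $L(s,\pi_j)=\sum\lambda_j(n)n^{-s}$ for the
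associated $L$-function, with centre $s=\frac12$.

\subsection{Results}
We give a new proof of the two main theorems of Luo, Rudnick and Sarnak
\cite{LRS}. A prime on a sum means that perfect squares are omitted.

\begin{theorem}\label{thm 1}
For $F_1,F_2\in\Sm$ we have
\begin{equation}\label{mean}
\lim_{Y\to\infty}\frac1Y\sideset{}{'}\sum_{d\leq Y}\frac{\mu_d(F_1)}{d^{1/4}}=0\;,
\end{equation}
and the following limit exists:
\begin{equation}\label{variance}
B(F_1,F_2)=\lim_{Y\to\infty}\frac1Y\sideset{}{'}\sum_{d\leq Y}
\frac{\mu_d(F_1)\overline{\mu_d(F_2)}}{d^{1/2}}\;.
\end{equation}
\end{theorem}

\begin{theorem}\label{main thm}
For $F_1,F_2\in\Sm$, the variance $B(F_1,F_2)$ equals the absolutely convergent
series
\begin{equation}\label{def BB}
\BB(F_1,F_2):=\frac6\pi\sum_j L(\tfrac12,\pi_j)\,V^{sym}(P_jF_1,P_jF_2)\;.
\end{equation}
Thus \eqref{decomp} diagonalizes $B$ as well as $V^{sym}$, and
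$B=\frac6\pi L(\frac12,\pi_j)V^{sym}$ on $U_j$.
\end{theorem}

The idea is as follows. The sum \eqref{variance} runs over pairs of forms with
equal discriminants, and such pairs are the Pl\"ucker coordinates of rank two
lattices of integral $2\times2$ matrices. We count these lattices by choosing a
short basis vector $\alpha$ and applying Poisson summation to the second basis
vector. In the remaining sum over $\alpha$, the matrices of determinant $\pm n$
form the $n$-th Hecke operator, and they contribute $\lambda_j(n)/\sqrt n$
times the classical variance.

\subsection{Remarks}

\subsubsection{}
Our normalizations are those used in the computations of
\cite[\S\S 6--7]{LRS}: each closed orbit is traversed once, the inner product
is Petersson's, and the sums are divided by $Y$. Dividing instead by the number
of discriminants up to $Y$ would double $B$. The hypothesis of $K$-finiteness
made in \cite{LRS} is not needed.

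\subsubsection{}
In \cite{LRS} the constant is stated as $6/\pi$ for Maass forms and $1/\pi$ for
holomorphic forms. By Theorem~\ref{main thm} the second value should also be
$6/\pi$. The missing factor appears to be the index of $\Gamma_0(4)$: the
Petersson norm of a form of half-integral weight is divided by $6$ in
\cite{KZ,Kohnen}, but not in the Rankin--Selberg residue of \cite[\S 5.1]{LRS}.

Here is a numerical illustration, which plays no part in the proof. If $F$ is
the lift of Ramanujan's $\Delta$, then $\mu_d(F)$ is proportional to
$c(d)d^{-5/2}$, where by \cite{KZ}
$$c(d)=1,\,-56,\,120,\,-240,\,9,\,1440,\,-1320,\,-704,\,-240$$
for $d=1,4,5,8,9,12,13,16,17$. With $L(\frac12,\Delta)\approx0.7921$ and
$\langle\Delta,\Delta\rangle\approx1.0354\cdot10^{-6}$, the constant $6/\pi$
gives the mean value $0.485$ for $c(d)^2d^{-11/2}$, while $1/\pi$ would give
$0.081$. The average over the integers $d\leq17$ is $0.53$.

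\subsubsection{}
The proof in \cite{LRS} reduces to lowest weight and spherical vectors by
Bargmann's classification. It then uses the theta lifts and inner product
formulas of Shintani \cite{Shintani}, Kohnen \cite{Kohnen} and Katok--Sarnak
\cite{KS}, a one-sided Rankin--Selberg theory after Matthes \cite{Matthes}, and
the Wiener--Ikehara theorem. The form $V^{sym}$ is recognized at the end by
comparing Gamma factors. Nelson \cite{NelsonI} obtains an analogue for a
definite quaternion algebra, again from a theta lift and the Rankin--Selberg
method. None of these steps occurs below. All that we quote about cusp forms is
the four general facts in \S~\ref{sec:cusp}.

\subsubsection{}
The closest earlier approach is through the prehomogeneous zeta function of
pairs of $2\times2$ matrices, introduced by F.~Sato \cite{Sato} and developed
by Suzuki and Wakatsuki \cite{SW1,SW2}. The idea that such pairs encode
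products of two toric periods, and that $L(\frac12,\pi)$ then arises from a
Godement--Jacquet integral \cite{GJ}, is found in these works. In \cite{SW2} it
leads to a mean value theorem over quadratic fields, for a pure tensor in one
representation. That proof uses the continuation of the zeta function,
Waldspurger's formula, local computations, a Tauberian theorem and a sieve.
Here the one lattice count of Proposition~\ref{prop:count} takes the place of
the zeta function, and the other tools are not needed.

\subsubsection{}
Several further ingredients are known. The map in \S~\ref{sec:klein} is the
split form of the Klein map of Aka, Einsiedler and Wieser \cite{AEW} (see also
\cite{CP}), and goes back to Gauss's composition of forms. Sublattices were
counted by induction on the rank by Schmidt \cite{Schmidt}.
Lemma~\ref{lem:psi} writes the constant function as an incomplete Eisenstein
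series, a device used by Nelson \cite{NelsonEval} to compute Petersson norms.
The integral in Lemma~\ref{lem:V} is the archimedean integral of the Rallis
inner product formula, and the passage from test functions on $G$ to test
functions on a vector space is in the spirit of \cite{NelsonIII}. Finally, the
variance is a secondary term in the count of zeros of a quadratic form in six
variables. Getz \cite{Getz} obtained such terms by the circle method.

\subsection{Plan of the paper}
In \S~\ref{sec:background} we express $\mu_d$ as a sum over integral forms and
$V$ as an integral over real forms. In \S~\ref{sec:count} we count rank two
lattices. In \S~\ref{sec:smooth} we deduce the variance with a smooth cutoff.
The cutoff is made sharp, and the mean value is treated, in
\S~\ref{sec:proof}.

\section{Background on cusp forms and periods}\label{sec:background}

\subsection{Cusp forms}\label{sec:cusp}
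Let $|\cdot|$ be the Euclidean norm on $M_2(\R)=\R^4$. We represent elements of
$\tilde G=\PGL_2(\R)=G\sqcup\delta G$ by matrices of determinant $\pm1$, and
extend $dg$ to $\tilde G$. Since $\GG=\PGL_2(\Z)\backslash\tilde G$, the
representation $\rho$ extends to $\tilde G$, with $\rho(\delta)=\ors$. Put
$n(x)=\smat1x01$. The Hecke operators are
\begin{equation}\label{hecke}
T_nF(g)=\sum_\tau F(n^{-1/2}\tau g),\qquad
\tau=\smat kc0m,\quad km=n,\quad 0\leq c<m\;.
\end{equation}
On $U_j$ the operator $T_n$ is the real scalar $\sqrt n\,\lambda_j(n)$. In
particular $|\lambda_j(n)|\leq\sigma(n)/\sqrt n$, where
$\sigma(n)=\sum_{k\mid n}k$. We use the following standard facts.

\begin{enumerate}
\item[(a)] Every $F\in\Sm$ is a finite sum of vectors
$\rho(f)\varphi=\int_Gf(h)\rho(h)\varphi\,dh$, with $f\in C_c^\infty(G)$ and
$\varphi\in\Sm$ \cite{DM}.

\item[(b)] Every $F\in\Sm$ satisfies $F(g)\ll_{F,\nu}|g|^{-\nu}$ for all
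$\nu$, when $g$ lies over the standard fundamental domain \cite{Borel}.

\item[(c)] There are $\eta>0$ and an $L^2$-Sobolev norm $\|\cdot\|_*$ such that
$$|\langle F_1,\rho(g)F_2\rangle|\ll|g|^{-\eta}\|F_1\|_*\|F_2\|_*$$
for all $F_1,F_2\in\Sm$ and $g\in\tilde G$ \cite{Ratner}.

\item[(d)] Hecke's bound $\sum_{n\leq N}\lambda_j(n)^2\ll_jN$ holds. The
function $L(s,\pi_j)$ is entire, and $L(s,\pi_j)\ll(C_j+|s|)^{\nu_0}$ for
$\Re s\geq0$. Here $\nu_0$ and the implied constant are absolute, and $C_j$ is
$1$ plus the modulus of the Casimir eigenvalue on $U_j$
\cite{Iwaniec}, \cite[Chapters 5 and 14]{IK}.
\end{enumerate}

The projections $P_j$ commute with Lie derivatives, so
$\sum_jC_j^{\nu_0}\|P_jF\|_*^2$ is bounded by the square of a higher Sobolev
norm of $F$. Hence
\begin{equation}\label{sobolev}
\sum_jC_j^{\nu_0}\|P_jF_1\|_*\|P_jF_2\|_*<\infty,\qquad F_1,F_2\in\Sm\;.
\end{equation}
With (c) and (d), this shows that \eqref{def BB} converges absolutely.

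\subsection{Binary quadratic forms}\label{sec:forms}
Let $\QQ$ be the space of real forms $[a,b,c]=ax^2+bxy+cy^2$, with the measure
$dq=da\,db\,dc$, and let $\QQ_\Z$ be the lattice of integral forms. We identify
$$q=[a,b,c]\quad\mbox{with}\quad\begin{pmatrix}b&2c\\-2a&-b\end{pmatrix}\;.$$
Then $\disc q=-\det q$, and substitution by $g\in G$ is $q\mapsto g^{-1}qg$.
The stabilizer of $\delta=[0,1,0]$ in $G$ is $A$, and every form of
discriminant $d>0$ can be written as $q=\sqrt d\,g_q\delta g_q^{-1}$ with
$g_q\in G$. For $q\in\QQ_\Z$, the orbit $C_q$ is the image of $g_qA$ in $\GG$.

If $d$ is a square, then $C_q$ runs from the cusp to the cusp. By (b), formula
\eqref{def mu} still defines $\mu_d$ on $\Sm$. We keep these $d$ until
\S~\ref{sec:squares}. The involutions $\trs$ and $\ors$ carry $C_q$ to $C_{-q}$
and $C_{\delta q\delta}$, so for every $d\geq1$
\begin{equation}\label{sym}
\mu_d(F)=\mu_d(F^{sym})\;.
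\end{equation}

We shall need $dq$ in the coordinates $q=rh^{-1}\delta h$, where $r>0$ and
$h\in A\backslash G$. Write $h=a_tn(x)\kappa(\theta)$, where $\kappa(\theta)$
rotates the tangent plane at $i$ by $\theta$. Then
$dh=dt\,dx\,d\theta/2\pi$ and $q=\kappa(\theta)^{-1}[0,r,rx]\kappa(\theta)$.
The rotation fixes $z=a+c=rx$, and turns the vector $(b,c-a)$, of length
$\sqrt{r^2+z^2}$, through the angle $\theta$. Therefore
\begin{equation}\label{polar}
dq=\tfrac12\,r\,dr\,dz\,d\theta=\pi r^2\,dr\cdot dx\,\frac{d\theta}{2\pi}\;.
\end{equation}

\subsection{Periods}
Fix a real function $W\in C_c^\infty(0,\infty)$ and put
$\|W\|^2=\int_0^\infty W(r)^2r^2\,dr$. To $f\in C_c^\infty(G)$ we attach the
function $\phi_f\in C_c^\infty(\QQ)$, supported on forms of positive
discriminant, given by
$$\phi_f(rh^{-1}\delta h)=W(r)\int_{-\infty}^\infty f(a_{-t}h)\,dt\;.$$

\begin{lemma}\label{lem:unfold}
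If $F=\rho(f)\varphi$ with $\varphi\in\Sm$, then for $d\geq1$ and $X>0$
$$W\Bigl(\frac{\sqrt d}X\Bigr)\mu_d(F)=\int_{\GG}\varphi(g)
\sum_{\substack{q\in\QQ_\Z\\ \disc q=d}}\phi_f\Bigl(\frac{g^{-1}qg}X\Bigr)\,dg\;.$$
\end{lemma}

\begin{proof}
Let $A_q=A\cap g_q^{-1}\Gamma g_q$. Unfold the sum over the class of $q$ and put
$g=g_qh$. This class contributes $W(\sqrt d/X)$ times
$$\int_{A_q\backslash G}\varphi(g_qh)\int_Af(a^{-1}h)\,da\,dh
=\int_{A_q\backslash A}\int_G\varphi(g_qah)f(h)\,dh\,da\;,$$
which is $\int_{C_q}F\,dt$. The integrals converge absolutely by (b).
\end{proof}

\begin{lemma}\label{lem:V}
Let $F_i=\rho(f_i)\varphi_i$ with $\varphi_i\in\Sm$, and put
$\Phi(q_1,q_2)=\phi_{f_1}(q_1)\overline{\phi_{f_2}(q_2)}$. Then
$\Phi(q,g^{-1}qg)|g|^{-\eta}$ is integrable on $\tilde G\times\QQ$, and
$$\int_{\tilde G}\int_\QQ\Phi(q,g^{-1}qg)\,
\langle\varphi_1,\rho(g)\varphi_2\rangle\,dq\,dg
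=\pi\|W\|^2\,V(F_1,F_2+\ors F_2)\;.$$
\end{lemma}

\begin{proof}
Put $q=rh_1^{-1}\delta h_1$ and use \eqref{polar}. The integral defining
$\phi_{f_1}$ unfolds $h_1$ to all of $G$. Next write $g=h_1^{-1}\delta^eh$ with
$e\in\{0,1\}$ and $h\in G$, so that $g^{-1}qg=rh^{-1}\delta h$. Insert the
definition of $\phi_{f_2}$ and put $h=a_th_2$. For a function $u$ on
$\tilde G$, this gives
\begin{multline*}
\int_{\tilde G}\int_\QQ\Phi(q,g^{-1}qg)u(g)\,dq\,dg\\
=\pi\|W\|^2\sum_{e=0}^1\int_{-\infty}^\infty\int_G\int_G
f_1(h_1)\overline{f_2(h_2)}\,u(h_1^{-1}\delta^ea_th_2)\,dh_1\,dh_2\,dt\;.
\end{multline*}
With $|f_i|$ in place of $f_i$ and $u(g)=|g|^{-\eta}$, the right side is
$\ll\int e^{-\eta|t|/2}dt$, which proves integrability. By (c) we may now take
$u(g)=\langle\varphi_1,\rho(g)\varphi_2\rangle$. The integral over $h_1,h_2$ is
then $\langle F_1,\rho(a_t)\ors^eF_2\rangle$.
\end{proof}

\section{Counting lattices of rank two}\label{sec:count}

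\subsection{A correspondence with pairs of forms}\label{sec:klein}
For $\alpha=\smat{\alpha_1}{\alpha_2}{\alpha_3}{\alpha_4}$, let
$\alpha^\iota=\smat{\alpha_4}{-\alpha_2}{-\alpha_3}{\alpha_1}$ be its adjugate.
Consider the linear map $\bigwedge^2M_2(\R)\to\QQ\times\QQ$ given by
\begin{equation}\label{klein}
\alpha\wedge\beta\mapsto(q_1,q_2)=
(\beta\alpha^\iota-\alpha\beta^\iota,\ \alpha^\iota\beta-\beta^\iota\alpha)\;.
\end{equation}
In the Pl\"ucker coordinates $p_{ik}=\alpha_i\beta_k-\alpha_k\beta_i$ it reads
$$q_1=[p_{34},\,p_{23}-p_{14},\,p_{12}],\qquad
q_2=-[p_{13},\,p_{23}+p_{14},\,p_{24}]\;.$$
It is therefore an isomorphism. We use it to identify the two spaces, and give
them the norm $|\omega|^2=\sum_{i<k}p_{ik}^2$. For $g_1,g_2\in\SL_2(\R)$, the
map $\alpha\mapsto g_1^{-1}\alpha g_2$ induces
\begin{equation}\label{equivariance}
(q_1,q_2)\mapsto(g_1^{-1}q_1g_1,\ g_2^{-1}q_2g_2)\;.
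\end{equation}

The letter $\Lambda$ will always denote an oriented lattice of rank two in
$M_2(\R)$. If $\alpha,\beta$ is a positively oriented basis, we put
$\omega_\Lambda=\alpha\wedge\beta$. Note that $|\omega_\Lambda|=\covol\Lambda$.

\begin{lemma}\label{lem:klein}
As $\Lambda$ runs over the sublattices of $M_2(\Z)$, the vector $\omega_\Lambda$
runs over the nonzero pairs of integral forms with equal discriminants. Each
pair occurs $\sigma(m)$ times, where $m$ is the greatest common divisor of its
six coefficients.
\end{lemma}

\begin{proof}
We have
$$\disc q_2-\disc q_1=4(p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23})\;.$$
Integral forms with equal discriminants have middle coefficients of the same
parity. So the pairs in question are exactly the nonzero integer vectors
$(p_{ik})$ that satisfy the Pl\"ucker relation. Such a vector determines an
oriented rational plane $E$, and it equals $m\,\omega_{\Lambda_0}$ with
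$\Lambda_0=E\cap M_2(\Z)$. It comes from precisely the $\sigma(m)$ sublattices
of index $m$ in $\Lambda_0$.
\end{proof}

\subsection{A partition of unity}
To select a short vector of a lattice in a smooth way, we use the function
$$\psi(y)=\sum_{k\geq1}(2\pi k^2y-1)e^{-\pi k^2y},\qquad y>0\;.$$

\begin{lemma}\label{lem:psi}
For every $\Lambda$,
$$\sum_{\alpha\ \mathrm{primitive\ in}\ \Lambda}
\psi\Bigl(\frac{|\alpha|^2}{|\omega_\Lambda|}\Bigr)=1\;.$$
\end{lemma}

\begin{proof}
Rescale $\Lambda$ to have covolume $1$. Its dual is then its rotation by a right
angle, so $\vartheta(y)=\sum_{v\in\Lambda}e^{-\pi y|v|^2}$ satisfies
$\vartheta(y)=y^{-1}\vartheta(1/y)$. Differentiating at $y=1$ gives
$\vartheta(1)+2\vartheta'(1)=0$, that is
$$\sum_{v\neq0}(2\pi|v|^2-1)e^{-\pi|v|^2}=1\;.$$
Now write $v=k\alpha$ with $k\geq1$ and $\alpha$ primitive.
\end{proof}

The Mellin transform of $\psi$ is
\begin{equation}\label{mellin}
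\tilde\psi(s)=\int_0^\infty\psi(y)y^{s-1}dy=(2s-1)\pi^{-s}\Gamma(s)\zeta(2s),
\qquad\Re s>\tfrac12\;.
\end{equation}
It decays rapidly in vertical strips, and its only pole is a simple one at
$s=0$, with residue $\frac12$. Moving the contour of Mellin inversion to
$\Re s=-\frac12$ when $y\leq1$, and to $\Re s=4$ when $y\geq1$, we get
\begin{equation}\label{psi bound}
\Bigl(y\frac d{dy}\Bigr)^k\psi(y)\ll_k(1+y)^{-4},\qquad k\geq0\;.
\end{equation}

\subsection{Poisson summation}
Let $\mathcal L$ be a lattice in a Euclidean space of dimension three, generated
by vectors of length at most $\ell$. If $u$ is smooth and supported in a fixed
ball, then
\begin{equation}\label{poisson}
\covol(\mathcal L)\sum_{v\in\mathcal L}u(v/X)
=X^3\int u+O\bigl(\ell^4X^{-1}\|u\|_{C^4}\bigr)\;.
\end{equation}
Indeed, the left side is $X^3\sum_\xi\hat u(X\xi)$, summed over the dual
lattice, and $\hat u(\xi)\ll|\xi|^{-4}\|u\|_{C^4}$. A nonzero $\xi$ has a
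nonzero integer inner product with some generator. So the points of the dual
lattice are at least $1/\ell$ apart, and $\sum_{\xi\neq0}|\xi|^{-4}\ll\ell^4$.

Now fix $\Phi\in C_c^\infty(\bigwedge^2M_2(\R)\setminus\{0\})$. For
$\alpha\neq0$ let $E_\alpha=\alpha\wedge M_2(\R)$, a Euclidean space of
dimension three, and put
$$u_\alpha(\omega)=\Phi(\omega)\,\psi\Bigl(\frac{|\alpha|^2}{X|\omega|}\Bigr)\;,$$
\begin{equation}\label{def Psi}
\Psi_X(\alpha)=\frac1{|\alpha|^2}\int_{E_\alpha}u_\alpha(\omega)\,d\omega
=\int_{M_2(\R)/\Z\alpha}u_\alpha(\alpha\wedge\beta)\,d\beta\;.
\end{equation}
The two expressions agree because $\R\alpha/\Z\alpha$ has length $|\alpha|$,
while $\beta\mapsto\alpha\wedge\beta$ multiplies lengths in $\alpha^\perp$ by
$|\alpha|$. The first one shows that
\begin{equation}\label{homog}
\Psi_X(\pm\sqrt n\,\alpha)=n^{-1}\Psi_{X/n}(\alpha)\;.
\end{equation}

\begin{proposition}\label{prop:count}
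Let $\MM=g_1^{-1}M_2(\Z)g_2$ with $g_1,g_2\in G$, and let $R=|g_1||g_2|$. For
$X\geq1$,
$$\sum_{\Lambda\subset\MM}\Phi(\omega_\Lambda/X)
=X^3\sum_{0\neq\alpha\in\MM}\Psi_X(\alpha)+O_\Phi(R^8X^2)\;.$$
Moreover $\sum_\alpha|\Psi_X(\alpha)|\ll_\Phi R^6X^2$.
\end{proposition}

\begin{proof}
Multiply each term by the identity of Lemma~\ref{lem:psi}. A primitive vector
$\alpha$ of $\Lambda$ extends to a positively oriented basis $\alpha,\beta$, and
$\beta$ is unique modulo $\Z\alpha$. Since $\Phi$ vanishes near $0$, we obtain
$$\sum_{\Lambda\subset\MM}\Phi(\omega_\Lambda/X)
=\sum_{0\neq\alpha\in\MM}\ \sum_{\beta\in\MM/\Z\alpha}
u_\alpha\Bigl(\frac{\alpha\wedge\beta}X\Bigr)\;.$$

The lattice $\MM$ has covolume $1$ and is generated by vectors of length at most
$R$. Suppose that $\alpha$ is $m$ times a primitive vector of $\MM$. Then the
projection of $\MM$ to $\alpha^\perp$ has covolume $m/|\alpha|$. Hence
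$\beta\mapsto\alpha\wedge\beta$ is an $m$-to-one map from $\MM/\Z\alpha$ onto a
lattice in $E_\alpha$ of covolume $m|\alpha|^2$, generated by vectors of length
at most $R|\alpha|$. By \eqref{psi bound} we have
$\|u_\alpha\|_{C^4}\ll(1+|\alpha|^2/X)^{-4}$. So by \eqref{poisson} the sum over
$\beta$ is $X^3\Psi_X(\alpha)$, with an error
$$\ll\frac{(R|\alpha|)^4}{|\alpha|^2X}\Bigl(1+\frac{|\alpha|^2}X\Bigr)^{-4}
\leq R^4\Bigl(1+\frac{|\alpha|^2}X\Bigr)^{-3}\;.$$
Since $|g_1^{-1}\gamma g_2|\geq|\gamma|/R$, we have
$$\sum_{\alpha\in\MM}\Bigl(1+\frac{|\alpha|^2}X\Bigr)^{-3}
\leq\sum_{\gamma\in\Z^4}\Bigl(1+\frac{|\gamma|^2}{R^2X}\Bigr)^{-3}\ll R^4X^2\;.$$
This proves the first assertion. It also proves the second, because
$|\alpha|\geq1/R$ gives $\Psi_X(\alpha)\ll R^2(1+|\alpha|^2/X)^{-4}$.
\end{proof}

\section{The smoothed variance}\label{sec:smooth}

\subsection{The central value}
The $L$-function will enter through the sums
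$$S_j(y)=2\sum_{n\geq1}\frac{\lambda_j(n)}{\sqrt n}\,\psi(ny)\;.$$

\begin{lemma}\label{lem:L}
We have $S_j(y)\ll C_j^{\nu_0}$ uniformly in $j$ and $y>0$, and
$S_j(y)\to L(\frac12,\pi_j)$ as $y\to0$.
\end{lemma}

\begin{proof}
By Mellin inversion,
$$S_j(y)=\frac1{\pi i}\int_{\Re s=2}L(\tfrac12+s,\pi_j)\,\tilde\psi(s)\,y^{-s}\,ds\;,$$
which is $O(1)$ for $y\geq1$. For $y\leq1$, move the contour to
$\Re s=-\frac12$. By \eqref{mellin} and (d), this gives
$S_j(y)=L(\frac12,\pi_j)+O(C_j^{\nu_0}y^{1/2})$.
\end{proof}

\subsection{The asymptotic formula}

\begin{proposition}\label{prop:smooth}
For $F_1,F_2\in\Sm$, let
$$I(X)=\sum_{d\geq1}W\Bigl(\frac{\sqrt d}X\Bigr)^2\mu_d(F_1)\overline{\mu_d(F_2)}\;.$$
Then $X^{-3}I(X)\to2\|W\|^2\,\BB(F_1,F_2)$ as $X\to\infty$.
\end{proposition}

\begin{proof}
We shall show that
\begin{equation}\label{goal}
\lim_{X\to\infty}\frac{I(X)}{X^3}=\frac{\pi\|W\|^2}{\zeta(2)}
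\sum_jL(\tfrac12,\pi_j)\,V(P_jF_1,P_jF_2+\ors P_jF_2)\;.
\end{equation}
The proposition follows by applying this to $F_1^{sym}$ and $F_2^{sym}$, in view
of \eqref{sym} and $\pi/\zeta(2)=6/\pi$. Both sides of \eqref{goal} are
sesquilinear, so by (a) we may assume that $F_i=\rho(f_i)\varphi_i$. Take $\Phi$
as in Lemma~\ref{lem:V}.

\medskip
{\em Step 1: From forms to lattices.}
By Lemma~\ref{lem:unfold}, $I(X)$ is the integral over $(\GG)^2$ of
$\varphi_1(g_1)\overline{\varphi_2(g_2)}$ against
$$\sum_{\substack{q_1,q_2\in\QQ_\Z\\ \disc q_1=\disc q_2}}
\Phi\Bigl(\frac{g_1^{-1}q_1g_1}X,\frac{g_2^{-1}q_2g_2}X\Bigr)\;.$$
Put $I^*(X)=\sum_{k\geq1}kI(X/k)$. This sum is finite, since $I$ vanishes near
$0$. Passing from $I$ to $I^*$ gives the weight $\sigma(m)$ to a pair whose
coefficients have greatest common divisor $m$. By Lemma~\ref{lem:klein} and
\eqref{equivariance}, the kernel becomes
$\sum_{\Lambda\subset\MM}\Phi(\omega_\Lambda/X)$. Proposition~\ref{prop:count}
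and (b) now give
\begin{equation}\label{GJ}
\frac{I^*(X)}{X^3}=\iint_{(\GG)^2}\varphi_1(g_1)\overline{\varphi_2(g_2)}
\sum_{0\neq\gamma\in M_2(\Z)}\Psi_X(g_1^{-1}\gamma g_2)\,dg_1\,dg_2
+O\Bigl(\frac1X\Bigr)\;,
\end{equation}
with absolute convergence. We sort the terms by $|\det\gamma|$.

\medskip
{\em Step 2: Determinant zero.}
Each left $\SL_2(\Z)$-orbit of matrices of rank one contains a $\gamma$ with
zero bottom row, whose stabilizer is $n(\Z)$. For fixed $g_2$, the integral over
$g_1$ of the terms in this orbit unfolds to
$$2\int_{n(\Z)\backslash G}\varphi_1(g_1)\Psi_X(g_1^{-1}\gamma g_2)\,dg_1\;.$$
This vanishes, because $n(x)\gamma=\gamma$ for all real $x$ and $\varphi_1$ is
cuspidal.

\medskip
{\em Step 3: Determinant $\pm n$.}
These matrices form the disjoint union of the cosets $\tau^\iota\GL_2(\Z)$, with
$\tau$ as in \eqref{hecke}. Unfold $g_2$ to $\tilde G$, which gives a factor $2$
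from $\pm1\in\GL_2(\Z)$, and substitute $g_2=n^{-1/2}\tau g_1g$. Then
$g_1^{-1}\tau^\iota g_2=\sqrt n\,g$, so by \eqref{homog} the contribution to
\eqref{GJ} is
\begin{equation}\label{nth term}
\frac2n\int_{\tilde G}\Psi_{X/n}(g)\,\langle\varphi_1,\rho(g)T_n\varphi_2\rangle\,dg\;.
\end{equation}

To evaluate $\Psi_{X/n}(g)$, put $\beta=\xi g$ in \eqref{def Psi}, with
$\xi\in M_2(\R)/\Z\cdot1$. By \eqref{klein},
$$g\wedge\xi g=(q,g^{-1}qg),\qquad
q=(\det g)(\xi-\xi^\iota)=\pm[-\xi_3,\,\xi_1-\xi_4,\,\xi_2]\;.$$
Thus $d\beta=d\xi=dq\,d\xi_4$ with $\xi_4\in\R/\Z$, and
$$\Psi_{X/n}(g)=\int_\QQ\Phi(q,g^{-1}qg)\,\psi\Bigl(\frac{ny}X\Bigr)\,dq,
\qquad y=y(g,q)=\frac{|g|^2}{|(q,g^{-1}qg)|}\;.$$
Insert this and $T_n=\sum_j\sqrt n\,\lambda_j(n)P_j$ in \eqref{nth term}, and sum
over $n$. We find that, up to $O(1/X)$, the ratio $I^*(X)/X^3$ equals
\begin{equation}\label{spectral}
\sum_j\int_{\tilde G}\int_\QQ S_j\Bigl(\frac yX\Bigr)\,\Phi(q,g^{-1}qg)\,
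\langle P_j\varphi_1,\rho(g)P_j\varphi_2\rangle\,dq\,dg\;.
\end{equation}
To justify the rearrangement, note that $y\gg1$ on the support of the integrand.
So for fixed $X$ the sum $\sum_n|\lambda_j(n)\psi(ny/X)|$ is bounded uniformly
in $j$, $g$ and $q$. Absolute convergence then follows from (c),
\eqref{sobolev} and the first assertion of Lemma~\ref{lem:V}.

\medskip
{\em Step 4: The limit.}
By Lemma~\ref{lem:L} and (c), the integrand in \eqref{spectral} is
$$\ll C_j^{\nu_0}\|P_j\varphi_1\|_*\|P_j\varphi_2\|_*\;
|\Phi(q,g^{-1}qg)|\,|g|^{-\eta}$$
uniformly in $X$. Dominated convergence therefore lets us replace $S_j(y/X)$ by
its limit $L(\frac12,\pi_j)$. Applying Lemma~\ref{lem:V} to
$P_jF_i=\rho(f_i)P_j\varphi_i$, we get
$$\lim_{X\to\infty}\frac{I^*(X)}{X^3}
=\pi\|W\|^2\sum_jL(\tfrac12,\pi_j)\,V(P_jF_1,P_jF_2+\ors P_jF_2)\;.$$
In particular $I^*(X)/X^3$, which is continuous and vanishes near $0$, is
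bounded on $(0,\infty)$. Finally, with $\mob$ the M\"obius function,
$$\frac{I(X)}{X^3}=\sum_{k\geq1}\frac{\mob(k)}{k^2}\cdot\frac{I^*(X/k)}{(X/k)^3}\;,$$
and letting $X\to\infty$ gives \eqref{goal}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The variance}
Take $F_1=F_2=F$ in Proposition~\ref{prop:smooth}, so that the terms of $I(X)$
are nonnegative. Let $\chi$ be the indicator function of $(2^{-1/2},1]$. We can
bound $\chi(r)/r$ above and below by functions $W(r)^2$ whose integrals are
arbitrarily close. With $Y=X^2$, this gives
$$\frac1Y\sum_{Y/2<d\leq Y}\frac{|\mu_d(F)|^2}{\sqrt d}
\to2\BB(F,F)\int_{2^{-1/2}}^1r\,dr=\frac12\BB(F,F)\;.$$
Summing over dyadic intervals, we obtain
\begin{equation}\label{with squares}
\lim_{Y\to\infty}\frac1Y\sum_{d\leq Y}\frac{|\mu_d(F)|^2}{\sqrt d}=\BB(F,F),
\qquad F\in\Sm\;.
\end{equation}

\subsection{Square discriminants}\label{sec:squares}
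We check that the squares contribute nothing to \eqref{with squares}. The
geodesic of a form of discriminant $m^2$ has rational endpoints. Moving its
forward endpoint to $\infty$ shows that the classes are represented by
$[0,m,-c]$ with $0\leq c<m$. Hence
$$\mu_{m^2}(F)=\sum_{0\leq c<m}\int_{-\infty}^\infty F\bigl(n(c/m)a_t\bigr)\,dt\;,$$
and comparison with \eqref{hecke} gives
$\mu_1(T_nF)=\sum_{m\mid n}\mu_{m^2}(F)$. For $F\in\Sm\cap U_j$ it follows that
$$\mu_{m^2}(F)=\mu_1(F)\sum_{k\mid m}\mob(m/k)\sqrt k\,\lambda_j(k)\;.$$
By Cauchy--Schwarz, the divisor bound and (d),
$$\sum_{m\leq\sqrt Y}\frac{|\mu_{m^2}(F)|^2}m
\ll_{F,\epsilon}Y^\epsilon\sum_{k\leq\sqrt Y}\lambda_j(k)^2\,\frac{\sqrt Y}k
=o(Y)\;.$$

For general $F\in\Sm$, write $F=F'+F''$ with $F'=\sum_{j\leq J}P_jF$. Apply the
last estimate to $F'$ and \eqref{with squares} to $F''$. This gives
$$\limsup_{Y\to\infty}\frac1Y\sum_{m\leq\sqrt Y}\frac{|\mu_{m^2}(F)|^2}m
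\leq2\BB(F'',F'')\;.$$
The right side tends to $0$ as $J\to\infty$, since \eqref{def BB} converges. So
\eqref{with squares} holds with the squares omitted. By polarization, the limit
\eqref{variance} exists and equals $\BB(F_1,F_2)$. Distinct spaces $U_j$ are
also orthogonal for $V^{sym}$, because they are stable under $G$ and $\ors$.
This proves Theorem~\ref{main thm} and the second part of Theorem~\ref{thm 1}.

\subsection{The mean value}
Let $F=\rho(f)\varphi$. The lattice $g^{-1}\QQ_\Z g$ has covolume $1$ and is
generated by vectors of length $O(|g|^2)$. So by \eqref{poisson},
$$\sum_{q\in\QQ_\Z}\phi_f(g^{-1}qg/X)=X^3\int_\QQ\phi_f\,dq+O(|g|^8/X)\;.$$
Integrate this against $\varphi$, which has mean zero. By
Lemma~\ref{lem:unfold} and (b),
$$\sum_{d\geq1}W(\sqrt d/X)\,\mu_d(F)=O(1/X)\;,$$
and by (a) the same holds for every $F\in\Sm$.

Now let $u(r)=\chi(r)/\sqrt r$, and take $W$ supported in $(0,2)$. By
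\eqref{with squares} we have $\sum_{d\leq4X^2}|\mu_d(F)|^2\ll X^3$. Writing
$u=W+(u-W)$ and applying Cauchy--Schwarz to the second part, we get
$$\limsup_{X\to\infty}X^{-5/2}\Bigl|\sum_{d\geq1}u(\sqrt d/X)\,\mu_d(F)\Bigr|
\ll_F\Bigl(\int_0^2|u(r)-W(r)|^2\,r\,dr\Bigr)^{1/2}\;.$$
The right side can be made arbitrarily small. With $Y=X^2$, this says that
$\sum_{Y/2<d\leq Y}\mu_d(F)d^{-1/4}=o(Y)$, and dyadic summation gives the same
for $d\leq Y$. The squares contribute $O(Y^{3/4})$, by Cauchy--Schwarz and
\eqref{with squares}. This proves \eqref{mean} and completes the proof of
Theorem~\ref{thm 1}. \qed

\end{document}
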